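# Goeritz groups, entropy and hyperbolic volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed orientable hyperbolic 3-manifold. We consider the isotopies of $M$ that return a genus-$g$ Heegaard surface to itself by a pseudo-Anosov map. We prove that, for all large $g$, the least entropy of such a map is $\operatorname{vol}(M)/g$ up to universal multiplicative constants. The lower bound rests on a genus-independent version of a theorem of Casson and Long. The upper bound rests on a universal link whose covering degrees are linear in the volume.

## Introduction

A Heegaard splitting $(M;\Sigma)$ presents a closed 3-manifold as a union of two handlebodies $V^\pm$ with common boundary $\Sigma$. Its *Goeritz group* $\mathcal G(M;\Sigma)<\mathrm{MCG}(\Sigma)$ consists of the classes that extend over both handlebodies. We write $\mathcal G_0(M;\Sigma)$ for the subgroup of classes whose extension is isotopic to the identity of $M$ (see [JM]). When $M$ is hyperbolic, its index is at most the order $s(M)$ of the group of orientation-preserving isometries.

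A pseudo-Anosov map $\phi$ of a surface $S$ has an *entropy* $h(\phi)=\log\lambda(\phi)$ and a *normalized entropy* $\operatorname{Ent}(\phi)=|\chi(S)|h(\phi)$. Let $\ell(G)$ be the least entropy of a pseudo-Anosov element of a group $G$, or $\infty$ if there is none.

Penner [Pe] showed that $\ell$ has order $1/g$ for the genus-$g$ mapping class group. The same is true for handlebody groups (Hironaka [Hi]) and hyperelliptic handlebody groups (Hirose–Kin [HK]). Hirose, Iguchi, Kin and Koda [HIKK] obtained the order $1/n$ for $n$-bridge decompositions of the trivial knot and the Hopf link. They deduced the order $1/g$ for the Goeritz groups of $S^3$ and $\mathbb{RP}^3$, and asked what happens for other links.

These results concern the dependence on the genus. This paper is about the dependence on the manifold, which turns out to be governed by its geometry. Put
$$\ell_g(M)=\min\{\ell(\mathcal G_0(M;\Sigma)) \mid \Sigma \text{ is a genus-}g\text{ Heegaard surface of } M\}.$$

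**Theorem 0.1.** *There is a universal constant $C$ such that, for every closed hyperbolic 3-manifold $M$ and all sufficiently large $g$,*
$$\tfrac1{30}\operatorname{vol}(M)\ \le\ (2g-2)\,\ell_g(M)\ \le\ C\operatorname{vol}(M).$$

If $M$ is non-Haken, then by Li [Li] and the Reidemeister–Singer theorem it has only one splitting in each large genus, so no minimum is needed.

The closest earlier result is the inequality of Kojima–McShane [KM] (see also [BB]), which bounds the volume of a mapping torus by $3\pi$ times the normalized entropy. Liu [Liu] gave estimates in the other direction, depending on the systole. These results concern the mapping torus itself. The mapping torus of an element of $\mathcal G_0(M;\Sigma)$ does map to $M$, but with degree zero, so they do not directly bound $\operatorname{vol}(M)$.

The lower bound is uniform in $M$, in the following sense.

**Theorem 0.2.** *For every $E>0$ there is a $g_0$ with the following property. If $M$ is a closed hyperbolic 3-manifold, $\Sigma$ has genus at least $g_0$, and $\mathcal G_0(M;\Sigma)$ contains a pseudo-Anosov element with normalized entropy at most $E$, then $\operatorname{vol}(M)<30E$.*

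The proof finds a fibered submanifold of $M$ that carries its volume. It starts from the finiteness theorem of Farb–Leininger–Margalit [FLM]. The main new tool is Theorem 2.1. Casson–Long [CL] showed that a pseudo-Anosov map which compresses has a short meridian, and Agol–Ren [AR] recently extended their work to all surface homeomorphisms. Those arguments are for a fixed surface, whereas we need a version that is uniform over a fibered cone. Our argument is compactness-based and gives no value for $g_0$.

For the upper bound we prove a quantitative form of the existence of universal links, which is due to Thurston (see [HLM]).

**Theorem 0.3.** *There are a link $L_0\subset S^3$ and a constant $C$ such that every closed hyperbolic 3-manifold $M$ is a Dehn filling of a connected cover of the exterior of $L_0$ of degree at most $C\operatorname{vol}(M)$.*

Arbitrary fillings must be allowed here. For branched covers no bound in terms of the volume is possible, by Rieck–Yamashita [RY]. We record two consequences.

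**Corollary 0.4.** *Let $M$ be a closed hyperbolic 3-manifold. Every splitting of sufficiently large genus $g$ satisfies*
$$(2g-2)\,\ell(\mathcal G(M;\Sigma))\ge \operatorname{vol}(M)/(30\,s(M)).$$
*If $M$ is the double branched cover of a link $L\subset S^3$, the same bound holds for the Goeritz group of every $(g+1)$-bridge decomposition of $L$.*

**Corollary 0.5.** *The volume of a closed hyperbolic 3-manifold $M$ is comparable, with universal constants, to the infimum of the normalized entropies of fibrations of link exteriors in $M$.*

Section 1 collects background. Theorem 0.2 is proved in Sections 2 and 3, Theorem 0.3 in Section 4, and the remaining statements in Section 5.

All manifolds are oriented, and their self-homeomorphisms preserve orientation unless we say otherwise. We write $T(X)$ for the mapping torus of a given homeomorphism of $X$, $\|X\|$ for simplicial volume, and $v_3$ for the volume of the regular ideal tetrahedron. The entropy of a reducible class is that of its Nielsen–Thurston representative.

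## 1. Preliminaries

### 1.1. Fibered cones

Let $Y$ be a compact 3-manifold whose interior is hyperbolic of finite volume, and put $G=\pi_1Y$. The following facts are due to Thurston [Th], Fried [Fr] and McMullen [Mc].

The fibered classes of $Y$ are the integral points of finitely many open convex rational cones. Each such *fibered cone* $\mathcal C$ comes with a flow, whose closed orbits span $H_1(Y;\mathbb R)$. Each integral $u\in\mathcal C$ is dual to a cross-section $S_u$, which is disconnected if $u$ is not primitive. The entropy $h(u)$ of the return map extends continuously to $\mathcal C$. The normalized entropy $\operatorname{Ent}(u)$ extends to a continuous proper function on the set of rays of $\mathcal C$.

The orbit space of the lifted flow in the universal cover of $\operatorname{Int}Y$ is a plane $\mathcal O$ with a $G$-action. For integral $u$, the quotient $\mathcal O/\ker u$ is the interior of a component of $S_u$. The plane carries two invariant singular foliations, which we call horizontal and vertical. Adding one *cusp point* for each peripheral $\mathbb Z^2$ gives a space $\overline{\mathcal O}$. We count cusp points as singular.

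For $u\in\mathcal C$ put $\omega=h(u)u$. The foliations have transverse measures such that $g\in G$ multiplies widths by $e^{\omega(g)}$ and heights by $e^{-\omega(g)}$. These come from Perron–Frobenius eigenvectors of a weighted transition matrix, and can be normalized to depend continuously on $u$. They define a complete CAT(0) flat cone metric on $\overline{\mathcal O}$, for which $G$ acts by locally affine maps.

Since $Y$ is compact and $\omega$ is positive along the flow, the following hold uniformly when $u$ ranges over a compact set of rays.

- **(U1)** For compact $K\subset\mathcal O$, only finitely many $g$ satisfy $gK\cap K\neq\emptyset$ and $|\omega(g)|\le1$ for some $u$ in the set.
- **(U2)** The translates of a fixed finite union of rectangles, by elements with bounded $|\omega(g)|$, cover $\overline{\mathcal O}$. So for some $\varepsilon_0>0$ the singular points are $\varepsilon_0$-separated, and every ball of radius $1/\varepsilon_0$ contains one.
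- **(U3)** Consider paths that start in a fixed compact subset of $\mathcal O$, have bounded length, and turn through a bounded angle about each singular point. They can be pushed off the cusp points into a fixed compact subset of $\mathcal O$.
- **(U4)** If the boundary slopes of a sequence of fibers on a given cusp are pairwise distinct, then the numbers of prongs there tend to infinity.

For (U4), note that otherwise a limiting class would vanish on the closed orbits in that cusp.

We use three further theorems.

**Theorem 1.1** ([FLM]). *Puncture pseudo-Anosov maps at their singular points. If the normalized entropies are bounded, then the mapping tori fall into finitely many homeomorphism types.*

**Theorem 1.2** ([KM]). *For a mapping class $\phi$ of a compact surface $F$, we have $v_3\|T(F)\|\le3\pi|\chi(F)|h(\phi)$.*

The reducible case follows by adding over the pseudo-Anosov pieces.

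**Theorem 1.3** ([Ma]). *If a regular cover of a surface of finite type is planar, then its subgroup is normally generated by powers of finitely many disjoint simple loops.*

### 1.2. The main piece

**Lemma 1.4.** *Cut a closed hyperbolic 3-manifold $M$ along finitely many disjoint spheres and tori. There is exactly one piece $M_1$, the* main piece, *all of whose complementary components have cyclic or trivial image in $\pi_1M$. It has the following properties.*

1. *The map $\pi_1M_1\to\pi_1M$ is onto.*
2. *Cap the spheres of $\partial M_1$, and fill some of its tori along slopes that are null-homotopic in $M$. The result $M_1'$ satisfies $v_3\|M_1'\|\ge\operatorname{vol}(M)$.*
3. *If a homeomorphism isotopic to the identity of $M$ restricts to a periodic map $\sigma$ of $M_1$, then $\sigma$ is the identity.*

*Proof.* A sphere bounds a ball. A torus bounds a solid torus or lies in a ball. So each of our surfaces has one side with cyclic image and one side that carries $\pi_1M$. Orient the edges of the dual tree towards the latter side. No vertex has two outgoing edges, so there is a unique sink. It is the main piece, and (1) follows.

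Homotope the inclusion so that $\partial M_1$ maps into a union of closed geodesics and points. It then has a degree. Any other choice changes the relative cycle by chains that lift to noncompact covers with cyclic fundamental group, so the degree depends only on the homomorphism $\pi_1M_1\to\pi_1M$. By the same reasoning the complement contributes nothing, and the degree is one. Filling all remaining tori along null-homotopic slopes therefore gives a closed manifold with a degree-one map to $M$. Filling does not increase simplicial volume, which proves (2).

In (3), the map $\sigma$ induces an inner automorphism of the centerless group $\pi_1M$. So the homomorphism extends to the orbifold group of $M_1/\sigma$. As $\pi_1M$ is torsion-free, it factors through the fundamental group of the underlying space, whose boundary components still have cyclic image. Hence the order of $\sigma$ divides the degree, which is one. ∎

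### 1.3. Homeomorphisms of 3-manifolds with boundary

Let $W$ be compact and irreducible. Write $\partial W=F\cup\mathcal A$, where $\mathcal A$ is a union of disjoint annuli and tori. Let $\Phi$ be a homeomorphism of $(W,F)$ whose return map to each component of $F$ is periodic or pseudo-Anosov.

For each null-homotopic annulus of $\mathcal A$, remove from $W$ a thickened disk whose rim is that annulus. Call the result $\hat W$. Let $\hat F\subset\partial\hat W$ be $F$ with the corresponding boundary curves capped off.

**Lemma 1.5.** *Suppose that each pseudo-Anosov component of $F$ becomes an incompressible component of $\hat F$, on which the return map is still pseudo-Anosov. After an isotopy, $\hat W$ is cut by annuli and tori into three invariant parts:*

1. *an $I$-bundle whose horizontal boundary is the pseudo-Anosov part of $\hat F$;*
2. *a submanifold $B$ on which $\Phi$ is periodic, which contains the periodic part of $\hat F$, and each of whose components meets that part;*
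3. *a union of Seifert manifolds, in which the annuli are vertical, and of finite-volume hyperbolic manifolds with incompressible toral boundary.*

*Proof.* We combine standard results. Take the characteristic compression body of the periodic part of $\hat F$. It is unique up to isotopy, and the periodic map extends periodically over it ([Bon]; see [CM] for the relative case).

In its complement, add the new annuli and tori to $\mathcal A$ and remove the characteristic Seifert pair relative to $\mathcal A$. What remains is a union of pared manifolds with incompressible sides, and these are hyperbolizable [Mo]. The components without sides have finite volume.

By Johannson [Jo], a power of $\Phi$ is supported in the characteristic submanifold of each pared component. So a pseudo-Anosov side lies in the horizontal boundary of an $I$-bundle. The opposite lid is also pseudo-Anosov, hence is an entire side. The pared condition then makes this $I$-bundle the whole component.

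On a component whose sides are all periodic, choose an invariant conformal structure on the sides. The corresponding geometrically finite structure is unique, so $\Phi$ is isotopic to an isometry, which is periodic. Let $B$ be the union of these components and the compression body. ∎

## 2. Planar kernels in a fibered cone

We keep the notation of Section 1.1. Planar invariant kernels were studied for a fixed surface by Long [Lo] and Casson–Long [CL]. The use of a shortest meridian and of returning arcs below comes from the latter paper.

**Theorem 2.1.** *Let $u_i\in\mathcal C$ be integral classes whose rays converge to a ray of $\mathcal C$. Let $R_i\subset\ker u_i$ be normal subgroups of $G$ such that $G/R_i$ is torsion-free and $\mathcal O/R_i$ is planar. Suppose that no nontrivial element of $G$ lies in infinitely many $R_i$. Then, for large $i$, the group $R_i$ is generated by peripheral elements.*

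Suppose that the conclusion fails for every $i$. We pass to subsequences freely. Let $\omega_i\to\omega$ be the normalized classes. We use the $i$-th flat metric unless the limit metric is specified.

Let $R_i'$ be generated by the peripheral elements of $R_i$, and put
$$\mathcal O_i=\overline{\mathcal O}/R_i',\qquad \Omega_i=\overline{\mathcal O}/R_i .$$
By (U4), the cone angles at the cusp points of $\mathcal O_i$ are infinite or tend to infinity. So $\mathcal O_i$ is CAT(0), and it is the universal cover of $\Omega_i$. By assumption $\Omega_i$ contains closed geodesics.

The group $G$ acts on $\Omega_i$ and preserves geodesics. By planarity, two closed paths cross an even number of times after being pushed off the singular points.

### 2.1. Turns

The directions at a point form a circle or a line. The *turn* of a path at the point is the angular distance between its backward and forward directions. A geodesic has all turns at least $\pi$.

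The Gauss–Bonnet formula describes the geodesic triangles in $\mathcal O_i$. Each is either a tripod, or a disk with three possibly trivial tails. In the second case the disk has no interior singular point. Its three corner angles, together with the excesses over $\pi$ of the angles along its sides, add up to $\pi$.

**Lemma 2.2.** *There is a constant $A$ with the following property for large $i$. If $\Omega_i$ has a closed geodesic of length $L$, then it has one whose turns are all less than $A$ and whose length is bounded in terms of $L$ alone.*

*Proof.* Fix a large integer $T$, and give a turn $\alpha$ the weight
$$f(\alpha)=\min\{T,\max\{0,\lfloor\alpha/\pi\rfloor-1\}\}.$$
Let $\tau$ denote the total weight of a path. It is $G$-invariant, since linear maps preserve opposite directions. We have $f(\alpha+\alpha')\le f(\alpha)+f(\alpha')+2$.

For a triangle with angle $\alpha_y$ at $y$, the description above gives
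$$\tau[x,z]\le\tau[x,y]+\tau[y,z]+f(\alpha_y)+2 .$$
Consider a loop $c$ that is geodesic except at one corner. It is essential. Let $r$ be its deck transformation and $x$ a regular point of its lift. The inequality gives $\tau[x,r^nx]\le n(\tau(c)+4)$. Comparing with the axis of $r$, we see that the closed geodesic homotopic to $c$ has weight at most $\tau(c)+4$.

In the stabilizer of each cusp point choose an element $\sigma$ that shifts the horizontal prongs by at least two places. Make these choices from finitely many conjugacy classes. Then $\sigma$ moves each direction at the point through an angle between $\pi$ and some fixed $a$, and $\omega_i(\sigma)$ is bounded.

Suppose that a closed geodesic $\gamma$ has a turn of weight $T$ at a point $p$. If $T$ is large, then $p$ is a cusp point, and the two directions of $\gamma$ at $p$ interleave with those of $\sigma\gamma$. Push both curves off the singular points along the shorter sides. At $p$ use the turn of $\gamma$ and its image, and keep these two arcs innermost. The curves cross once there, so they have a second crossing, at or next to a point $q$.

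Follow $\gamma$ forward from $p$ to $q$, and return along the forward arc of $\sigma\gamma$. This gives a loop $c_1$. The complementary arcs give a loop $c_2$. Both have turn between $\pi$ and $a$ at $p$, so each is geodesic except at $q$. (If the second crossing is next to the same passage through $p$, two turns of a loop merge into its one corner. This costs at most $2$ in weight.)

At $q$ the two angular intervals used for the pushing overlap. So the sum of the two new turns is at most the sum of the two old ones. If the old weights add up to less than $T$, the total weight at $q$ grows by at most $4$. Otherwise it grows by at most $T$, since the new weights add up to at most $2T$. At $p$ we have removed weight $2T$. Therefore
$$\tau(c_1)+\tau(c_2)\le2\tau(\gamma)-T+O(1),$$
with an error independent of $T$.

For large $T$, one of the two loops thus tightens to a closed geodesic of weight at most $\tau(\gamma)-1$. Its length is at most a fixed multiple of that of $\gamma$. Initially $\tau\le TL/\varepsilon_0$, so after at most that many steps no turn has weight $T$. Take $A=(T+1)\pi$. ∎

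### 2.2. Horizontal segments

The next lemma is a form of the dichotomy, familiar for Anosov flows, between suspensions and flows with dense strong leaves.

**Lemma 2.3.** *Let $Q_0\subset\mathcal O$ be a rectangle and let $\delta>0$. Every horizontal segment that is sufficiently long in the limit metric meets $gQ_0$ for some $g$ with $|\omega(g)|<\delta$.*

*Proof.* If $\omega$ is a multiple of an integral class, this is the minimality of the horizontal foliation of the fiber.

Otherwise, take a Markov partition for some fiber, with lifted rectangles $Q_1,\dots,Q_s$. Choose it so fine that we may assume $Q_1\subset Q_0$. Each edge $a\to b$ of the transition graph has a label $g\in G$ such that $gQ_b$ crosses $Q_a$ from top to bottom. The graph is strongly connected.

The labels of the closed walks at the vertex $1$ have negative $\omega$ and span $H_1(Y;\mathbb R)$. So two of their $\omega$-values are rationally independent. Sums of these come within $\delta$ of every sufficiently negative number.

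A horizontal segment of large length $l$ fully crosses some $gQ_a$ of width comparable to $l$, so that $\omega(g)=\log l+O(1)$. It then meets $gg'Q_1$ for the label $g'$ of every walk from $a$ to $1$. Choose the walk so that $|\omega(gg')|<\delta$. ∎

### 2.3. Proof of Theorem 2.1

Let $m$ be a shortest closed geodesic of $\Omega_i$, and let $L=L_i$ be its length. It is simple, and every shorter loop is null-homotopic.

**Step 1: $L_i\to\infty$.** Otherwise Lemma 2.2 gives closed geodesics of bounded length with bounded turns. By (U1)–(U3), they represent nontrivial elements of $R_i$ from finitely many conjugacy classes of $G$. This contradicts the hypothesis.

**Step 2: a rectangle crossed by $m$.** Fix $g$ with $\omega(g)<0$. The curve $gm$ is not shorter than $m$. So $m$ contains a straight segment of length $\varepsilon_0$ whose slope is at least a fixed $\kappa>0$ in absolute value. A definite part of this segment is far from the singular points.

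By (U2), we may translate $m$ and rescale widths and heights by bounded factors so that these parts converge in $\mathcal O$, with $m$ still shortest. Choose a small rectangle $Q$ centered on the limit, with height less than $\kappa/4$ times its width. For large $i$, a lift of $m$ crosses $Q$ from bottom to top. Every straight segment crossing $Q$ from left to right meets this lift, at an angle between $\beta$ and $\pi-\beta$ for a fixed $\beta\in(0,\pi/2)$.

Put $\delta=1/40$. Fix $D$ so large that a Euclidean sector of angle $\beta$ and radius $D\sin\beta$ contains a disk of radius $1/\varepsilon_0$.

**Step 3: a chain of translates.** Let $\gamma$ be a closed geodesic with turns less than $A$. Lift three periods of it to $\overline{\mathcal O}$ with the same turns. The lift is a finite concatenation of diagonals of rectangles. Replace $\gamma$ by its image under a high power of an element with positive $\omega$. In the limit metric these rectangles become as wide and as thin as we please, while the turns stay below $A+\pi$.

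Apply Lemma 2.3 to the middle horizontal third of $Q$. We obtain $g_0,\dots,g_r$ with $|\omega(g_j)|<\delta$ such that the lift crosses $g_0Q,\dots,g_rQ$ horizontally, in this order, over more than one period. We can make the limit length between consecutive crossings lie between $2D$ and a constant $D'$ independent of $i$.

By (U1) and (U3), the elements $g_j^{-1}g_{j+1}$ belong to a finite set independent of $i$. Hence $|\omega_i(g_j^{-1}g_{j+1})|<3\delta$ for large $i$.

Put $m_j=g_jm$, and let $p_j$ be the parameter at which $\gamma$ crosses $m_j$ in $g_jQ$. When discussing $m_j$ and $m_{j+1}$, we first apply $g_j^{-1}$. For large $i$ we then have
$$|m_j|=L,\qquad |m_{j+1}|\le1.1L,\qquad D\le|\gamma[p_j,p_{j+1}]|\le0.01L .$$
We claim the following.

**(a)** *The lifts of $m_j$ and $m_{j+1}$ to $\mathcal O_i$ through the ends of a lift of $\gamma[p_j,p_{j+1}]$ are disjoint.*

If they met, they would form a geodesic triangle with this arc. By comparison, the side opposite $\gamma(p_j)$ is at distance at least $D\sin\beta$ from that vertex. So the disk of the triangle contains a sector of angle $\beta$ and radius $D\sin\beta$. The disk has no interior singular point, which contradicts (U2).

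**(b)** *The set $m_j\cap m_{j+1}$ is empty or connected, and does not contain $\gamma(p_j)$.*

Let $z$ be a common point. Let $a$ be its distance from $\gamma(p_j)$ along $m_j$, and $b$ its distance from $\gamma(p_{j+1})$ along $m_{j+1}$. By (a), we have $a+b\ge0.99L$. Thus $a\ge0.44L$ and $b\ge0.49L$. So all common points lie in an arc of length at most $0.12L$ on each curve. Two common points are joined by two short geodesic arcs, and these must coincide.

**(c)** *Within distance $0.4L$ of $p_j$ along $\gamma$, the only parameter mapping to $m_j$ is $p_j$. The same holds for $p_{j+1}$ and $m_{j+1}$.*

Otherwise we get a loop shorter than $L$ made of two distinct geodesic arcs. It would lift to a geodesic bigon in $\mathcal O_i$.

**Step 4: the contradiction.** Let $q_0$ be $p_0$ plus one period. We find by induction parameters $q_j$ with
$$p_j<q_j\le q_0\qquad\text{and}\qquad\gamma(q_j)\in m_j .$$
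Given $q_j$, claim (c) shows that $p_{j+1}<q_j$. If $\gamma(q_j)\in m_{j+1}$, put $q_{j+1}=q_j$.

Otherwise, by (b), we can close up $\gamma[p_j,q_j]$ with an arc of $m_j$ that misses $m_{j+1}$. The curve $m_{j+1}$ crosses this closed path transversely at the parameter $p_{j+1}$. By planarity it meets the path at a second parameter $q_{j+1}$. By (c), this lies in $(p_{j+1},q_j]$.

Thus $p_r<q_0$, although $p_r$ lies more than a period beyond $p_0$. This contradiction proves Theorem 2.1. ∎

## 3. Goeritz elements of small entropy

Here we prove Theorem 0.2. Suppose that it fails for some $E$. Then there are splittings $(M_i;\Sigma_i)$ of genus tending to infinity, and pseudo-Anosov elements $\phi_i\in\mathcal G_0(M_i;\Sigma_i)$, with
$$\operatorname{Ent}(\phi_i)\le E\qquad\text{and}\qquad\operatorname{vol}(M_i)\ge30E .$$
Let $\Phi_i$ be the extension of $\phi_i$ to $M_i$.

### 3.1. Passing to a limit

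Puncturing at the singular points at most triples the normalized entropy. By Theorem 1.1 we may assume that the punctured mapping tori are all the same. We may also assume that, on each cusp, the slopes recovering $T(\Sigma_i)$ are either all equal or pairwise distinct.

Fill the cusps of the first kind, and call the resulting compact manifold $N$. It is the mapping torus of $\phi_i$ on a surface $S_i$, obtained from $\Sigma_i$ by removing disks about some singular points. Put $G=\pi_1N$.

We may assume that the classes $u_i$ of these fibrations lie in one fibered cone $\mathcal C$, and that their rays converge to a ray of $\mathcal C$. By (U4), we have $\chi(S_i)/\chi(\Sigma_i)\to1$. So $\operatorname{Ent}\le E$ on the limit ray.

Pass to a subsequence whose span $U\subset H^1(N;\mathbb R)$ has least dimension. Then every further subsequence also spans $U$. Choose an open convex cone $\mathcal C_0\subset\mathcal C$ about the limit ray on which $\operatorname{Ent}<1.05E$. Fix $w_0\in\mathcal C_0\cap U$ that is twice an integral class.

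**Lemma 3.1.** *For large $i$ and every integer $a$, one of the classes $\pm(w_0-au_i)$ lies in $\mathcal C_0$.*

*Proof.* This is clear for $a\le0$. The $u_i$ tend to infinity, so $u_i-w_0\in\mathcal C_0$ for large $i$. For $a\ge1$, write $au_i-w_0=(u_i-w_0)+(a-1)u_i$. ∎

### 3.2. Compression bodies

Let $R_i^\pm$ be the kernel of $G\to\pi_1T(V_i^\pm)$. It lies in $\ker u_i$ and has torsion-free quotient. The surface $\mathcal O/R_i^\pm$ is planar, because it lies in the boundary of the universal cover of a handlebody.

We may assume that each element of $G$ lies either in almost all $R_i^\pm$ or in only finitely many. Let $R^\pm$ be the group of elements of the first kind, and put
$$\Gamma^\pm=G/R^\pm,\qquad \Gamma=G/R^+R^- .$$
Every class in $U$ vanishes on $R^\pm$, and $\Gamma^\pm$ is torsion-free. By (U1), each compact subset of $\Omega^\pm=\mathcal O/R^\pm$ embeds in $\mathcal O/R_i^\pm$ for large $i$. So $\Omega^\pm$ is planar. Since the remaining cusps have distinct slopes, $R^\pm$ contains no nontrivial peripheral element.

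Let $w\in\mathcal C\cap U$ be any integral class. By Theorem 1.3, the group $R^\pm$ is normally generated by disjoint simple curves on a component of $S_w$. Attach 2-handles to $S_w\times I$ along these curves, on each component, and cap spheres with balls. This gives a compression body $C_w^\pm$ over which the monodromy extends, with $\pi_1T(C_w^\pm)=\Gamma^\pm$. Put
$$Z_w=C_w^+\cup_{S_w}C_w^- ,\qquad\text{so that}\qquad\pi_1T(Z_w)=\Gamma .$$
Let $P_w\subset\partial Z_w$ be the union of the pseudo-Anosov pieces of the two inner boundaries.

**Lemma 3.2.** *The oriented manifold $Y=T(P_w)$ does not depend on $w$. Neither do the conjugacy classes of the embeddings of the fundamental groups of its components in $\Gamma^\pm$.*

*Proof.* Fix a sign, and let $K_w=\ker(w:\Gamma^\pm\to\mathbb Z)$. The lifts of the compressing curves cut $\Omega^\pm$ into a tree of pieces. Each piece is the universal cover of the interior of a capped component, with disks removed. So each end of $\Omega^\pm$ is either the end of a noncompact piece or an end of the tree.

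The stabilizer in $K_w$ of an end of the first kind is the fundamental group of an inner boundary component. That of an end of the second kind is cyclic or trivial, since the edge stabilizers are trivial.

It follows that the inner components of negative Euler characteristic correspond to the ends whose stabilizer in $\Gamma^\pm$ contains a nonabelian free group. This condition does not mention $w$. The full stabilizer is the normalizer of the surface group, that is, the fundamental group of the component of the mapping torus.

The hyperbolic pieces of these mapping tori are determined by their fundamental groups [Jo]. Their orientations are determined by the positive direction of $w$ and by the signs with which axes of elements of the commutator subgroup cross. These signs can be computed in $\Omega^\pm$. Moreover, all $w\in\mathcal C\cap U$ restrict to a single fibered cone on each piece, as we note next, so they define the same positive direction. ∎

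Indeed, every integral class in the convex set $\mathcal C\cap U$ is fibered on each component of $Y$. A segment between rational points of two different fibered cones would contain a non-fibered rational point. So all these classes restrict to one fibered cone. The limit ray is a positive combination of them, and also restricts to that cone.

Now take $w=u_i$ with $i$ large. We usually omit the index $i$. As $R^\pm$ is finitely normally generated, it lies in $R_i^\pm$. So $Z=Z_{u_i}$ embeds in $M$. Disks with the same boundary in a handlebody are isotopic, so we may assume that $\Phi(Z)=Z$.

The handlebody $V^\pm$ is obtained from $H^\pm=\operatorname{Cl}(V^\pm-C^\pm)$ by adding collars and 1-handles. The complement $H$ of $Z$ is $H^+\cup H^-$, glued along disks. In particular $H$ is irreducible. Write
$$\partial Z=P\cup F_0\cup\mathcal A,$$
where $P=P_{u_i}$, the surface $F_0$ is the union of the periodic pieces of negative Euler characteristic, and $\mathcal A$ consists of annuli and tori.

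**Lemma 3.3.** *For large $i$, the map $\Phi$ is not the identity on any component of $F_0$.*

*Proof.* Otherwise some $c\in\Gamma^\pm$ with $u_i(c)=1$ centralizes a nonabelian subgroup of $\ker u_i$ that is free or a surface group. By Lemma 3.1 with $a=w_0(c)$, some integral $\theta\in\mathcal C\cap U$ vanishes on $c$. Then $c$ centralizes the nonabelian commutator subgroup of that subgroup inside $\ker\theta$. But $\ker\theta$ is the fundamental group of a compression body, where nontrivial elements have abelian centralizers. ∎

### 3.3. Removing the pseudo-Anosov pieces

For each component of $Y$, consider the kernel of the map from its fundamental group to $\pi_1T(V_i^\pm)$. It is also the kernel of $\pi_1P\to\pi_1H$ on a component of $P$. These kernels are planar and have torsion-free quotients. No nontrivial element lies in infinitely many of them, because the group embeds in $\Gamma^\pm$.

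So Theorem 2.1 applies. For large $i$, capping the boundary curves of $P$ that are null-homotopic in $H$ gives an incompressible surface $\hat P$. By (U4) the capped points have many prongs, so $\Phi$ is pseudo-Anosov on $\hat P$.

By Lemma 1.5, the surface $\hat P$ is the horizontal boundary of an invariant $I$-bundle. The orientation-reversing involution exchanging the ends of the fibers can be taken to commute with the pseudo-Anosov map. It preserves the set of capped points, since all other singular points have boundedly many prongs. We therefore get an invariant $I$-bundle $J\subset H$ with horizontal boundary $P$. Put
$$Z'=Z\cup J,\qquad K=\pi_1Z',\qquad\Gamma'=\pi_1T(Z').$$
The boundary of $Z'$ consists of $F_0$, annuli and tori. Let $u:\Gamma'\to\mathbb Z$ be the class of the mapping torus, which extends $u_i$.

The manifold $T(J)$ is the mapping cylinder of $Y\to Y/\iota$ for a free involution $\iota$. By Mostow rigidity, we may assume that the action of $\iota$ on $H^1(Y)$ does not depend on $i$. It fixes the restriction of every $u_i$, hence that of every class in $U$. Since $w_0$ is twice an integral class, it descends to $Y/\iota$. Hence **$w_0$ extends to an integral class on $\Gamma'$.**

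**Lemma 3.4.** *Let $\theta:\Gamma'\to\mathbb Z$ be a surjection whose restriction to $\Gamma$ lies in $\mathcal C\cap U$. Then $\ker\theta$ is the fundamental group of a compact orientable 3-manifold $Z'_\theta$, and the monodromy is induced by a homeomorphism $\Psi$. This group has at most $3|\chi(S_\theta)|$ generators. The word lengths of conjugacy classes grow under $\Psi$ with exponential rate at most $h(\theta)$.*

*Proof.* By Lemma 3.2, we may attach $T(J)$ to $T(Z_\theta)$ along $Y$. The result is an orientable 4-manifold with fundamental group $\Gamma'$.

The class $\theta$ fibers $Y/\iota$, because it fibers its double cover. The two resulting fibrations of $Y$ are isotopic. Join them across a collar of each component of $Y$, adding the number of full turns prescribed by $\theta$. This gives a fibration in the class $\theta$. Its fiber $Z'_\theta$ is $Z_\theta$ with an $I$-bundle attached along $P_\theta$.

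The fundamental group of the fiber is carried by $S_\theta$ together with one $I$-fiber from each component of the bundle. The surface needs at most $2|\chi(S_\theta)|$ generators. Each component of the bundle has horizontal boundary of Euler characteristic at most $-2$, and $|\chi(P_\theta)|\le2|\chi(S_\theta)|$. So there are at most $|\chi(S_\theta)|$ components.

Finally, $\Psi$ is pseudo-Anosov on $S_\theta$, and it permutes the chosen $I$-fibers up to paths in $S_\theta$. This gives the growth bound. ∎

### 3.4. The piece that carries the volume

**Proposition 3.5.** *There is a family of tori in $M$ whose main piece $M_1$ is hyperbolic of finite volume, and whose group $\Pi=\pi_1M_1$ embeds in $K$ compatibly with the maps to $\pi_1M$. Moreover:*

1. *$\Pi$ has finite index in no larger subgroup of $K$;*
2. *some $c\in\Gamma'$ with $u(c)=1$ centralizes $\Pi$.*

*Proof.* The manifold $Z'$ is connected and carries $\pi_1M$. So the components of its complement are irreducible. Add to $Z'$ those components that lie in balls bounded by spheres of $Z'$. The result $Z^*$ is invariant and irreducible, and it is a connected summand of $Z'$.

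Apply Lemma 1.5 to $Z^*$ and to its complement, taking for $F$ the part of $F_0$ in $\partial Z^*$. The two periodic parts fit together along $F$ to form a submanifold $B$ on which $\Phi$ is periodic. The boundary of $B$ is made of disks, annuli and tori, so it consists of spheres and tori.

Cut $M$ along $\partial B$ and along the boundaries of the hyperbolic pieces. This family is invariant, so the main piece $M_1$ is invariant. There are three kinds of pieces to exclude.

- The main piece is not a component of $B$, by Lemma 1.4(3) and Lemma 3.3.
- It is not made of Seifert manifolds and thickened disks glued along vertical annuli and tori. Such a piece has zero simplicial volume after capping spheres, contrary to Lemma 1.4(2).
- It does not lie outside $Z^*$, because $Z^*$ does not have cyclic image in $\pi_1M$.

Hence $M_1$ is a hyperbolic piece of $Z^*$. Its group is a vertex group of the torus decomposition of a free factor of $K$, which gives (1).

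On $M_1$ the map $\Phi$ is isotopic to a periodic map, and so to the identity by Lemma 1.4(3). The retraction $K\to\pi_1Z^*$ commutes with $\Phi$. The group $\Phi_*(\Pi)$ is freely indecomposable and survives this retraction, so it is conjugate into $\pi_1Z^*$. Thus $\Phi_*$ agrees on $\Pi$ with an inner automorphism of $K$. This gives (2). ∎

### 3.5. Proof of Theorem 0.2

Apply Lemma 3.1 with $a=w_0(c)$, using the extension of $w_0$ to $\Gamma'$. After dividing by a positive integer, we obtain a surjection $\theta:\Gamma'\to\mathbb Z$ with $\theta(c)=0$ whose restriction lies in $\mathcal C_0\cap U$. Let $Z'_\theta$ and $\Psi$ be given by Lemma 3.4.

**The manifold $M_1$ fibers.** Since $u(c)=1$, the centralizer of $c$ in $\Gamma'$ is $\Pi'\times\langle c\rangle$ for some group $\Pi'$ with $\Pi\le\Pi'\le K$. Its centralizer in $\pi_1Z'_\theta$ is $(\Pi'\cap\ker\theta)\times\langle c\rangle$, which contains a nonabelian free group.

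By the centralizer theorem of Jaco–Shalen [JS, VI.1.6], such a centralizer has index at most two in the group of a Seifert piece of a prime summand, and $c$ is a power of the fiber. As $u(c)=1$, the element $c$ is neither a proper power nor conjugate to its inverse. So the piece is a product $F\times S^1$ with $\pi_1F=\Pi'\cap\ker\theta$.

A generator of $\Pi'/\pi_1F$ acts by a power of $\Psi$. Hence $\Pi'$ is the group of a bundle with fiber $F$. The lattice $\Pi$ splits over no abelian subgroup, so it lies, with finite index, in a hyperbolic piece of this bundle. By Proposition 3.5(1) it is the whole group of that piece.

Thus $M_1$ fibers, with fiber a subsurface $P_1\subset F$ and pseudo-Anosov monodromy $\psi$. Let $d$ be the index of $\theta(\Pi)$ in $\mathbb Z$. The manifold $Z'_\theta$ contains $d$ disjoint $\pi_1$-injective copies of $P_1\times S^1$. Their groups are permuted cyclically by $\Psi$, with return map $\psi\times\mathrm{id}$.

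**The entropy of $\psi$.** Let $\alpha$ and $\beta$ be essential curves in $P_1$. Every loop of $Z'_\theta$ homotopic to $\psi^n(\beta)$ meets the incompressible torus $\alpha\times S^1$ at least $i(\alpha,\psi^n\beta)$ times. The least number of intersections is at most a constant times the word length. So Lemma 3.4 gives
$$h(\psi)\le d\,h(\theta).\tag{3.1}$$

**The size of the fiber.** Since $\Phi$ is isotopic to the identity, we have $T(Z')\subset M\times S^1$. Projection gives a homomorphism $\rho:\Gamma'\to\pi_1M$. It maps $\Pi$ onto a centerless group, so $\rho(c)=1$.

Let $\bar P_1$ be obtained from $P_1$ by capping the boundary curves killed by $\rho$, and let $\bar M_1$ be the corresponding filling of $M_1$. The other boundary curves have images of infinite order. By residual finiteness, there are finite quotients of $\pi_1M$ in which their orders tend to infinity.

Take such a quotient, of order $n$, and the induced $n$-fold cover of $Z'_\theta$. Each of the $d$ products lifts to a product $\tilde P_1\times S^1$. Twice the total genus of $\tilde P_1$ is at least $n(-\chi(\bar P_1)-o(1))$. The vertical tori over a homology basis of the capped surfaces are dual to curves. So they contribute twice the total genus to the first Betti number of the cover.

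By Lemma 3.4, that Betti number is at most $3n|\chi(S_\theta)|$. Letting the orders grow, we find
$$-d\,\chi(\bar P_1)\le3|\chi(S_\theta)|.\tag{3.2}$$

By Lemma 1.4(2), we have $\|\bar M_1\|>0$, so $\chi(\bar P_1)<0$. Capping does not increase entropy. Lemma 1.4(2), Theorem 1.2, (3.1) and (3.2) now give
$$\operatorname{vol}(M)\le v_3\|\bar M_1\|\le3\pi|\chi(\bar P_1)|\,h(\psi)\le9\pi\operatorname{Ent}(\theta)<9\pi\cdot1.05\,E<30E .$$
This contradiction proves Theorem 0.2. ∎

## 4. A universal link of linear degree

In this section "bounded" means bounded by a universal constant. The first lemma is a variant of the Jørgensen–Thurston construction.

**Lemma 4.1.** *A closed hyperbolic 3-manifold $M$ is obtained by Dehn surgery on a link in a closed triangulated manifold $M^*$ with the following properties. There are $O(\operatorname{vol}M)$ tetrahedra, the valences are bounded, and each component of the link is an edge loop of bounded length.*

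*Proof.* Choose a Margulis constant so small that distinct tubes are at least $2$ apart. Remove the tubes of radius at least $1$. What remains has bounded geometry. Its boundary tori are flat and have disjoint unit collars, so their total area is $O(\operatorname{vol}M)$.

The shortest geodesic on each torus has length comparable to $1$. So the torus is uniformly affinely bilipschitz to a product of circles of lengths $1$ and $b\ge1$. Attach a copy of $T^2\times I$ along which the metric first changes to this product, and the second circle then shrinks exponentially to length $1$. This adds volume $O(b)$ and keeps the geometry bounded.

A manifold with boundary of bounded geometry has a uniformly bilipschitz triangulation [Bow]. Ours then has bounded valence and $O(\operatorname{vol}M)$ tetrahedra, and its boundary tori have bounded size. For each isomorphism type of boundary torus, fix a triangulated solid torus with a simplicial core. Attach these, and take the cores as the link. ∎

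**Lemma 4.2.** *Let an orientation-preserving PL immersion $S^2\times I\to S^3$ be given. It extends to a map $B\to S^3$, where $B$ is a compact connected 3-manifold having $S^2\times I$ as a collar of its whole boundary. The extension is an orientation-preserving local homeomorphism off a link in $\operatorname{Int}B$, and is two-fold branched along that link.*

*Proof.* Make the immersion simplicial. The image of the inner boundary sphere, with either orientation, bounds a 3-chain with positive coefficients. Take copies of the tetrahedra of $S^3$ with these multiplicities. Glue their faces in pairs, to each other and to the inner sphere, compatibly with the maps and orientations.

We get an oriented pseudomanifold whose map to $S^3$ is a local homeomorphism off the 1-skeleton. Along an edge it has the form $(z,t)\mapsto(z^k,t)$. Perturb $z^k$ there so that its critical points are simple and have distinct values.

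Each component of a vertex link is now a connected simple branched cover of $S^2$. By the Lüroth–Clebsch theorem (see [BE]), its branch points can be arranged in adjacent pairs with equal transpositions. So the cover extends over the 3-ball, branched along a trivial tangle. Replace the cones at the vertices by these extensions, and keep the component that contains the collar. ∎

*Proof of Theorem 0.3.* Order the vertices of $M^*$, and take the handle decomposition associated with its triangulation. We build a map to $S^3$ handle by handle. The *type* of a handle consists of the ordered simplicial complex around it, together with the choices already made on the adjacent handles of lower index. There are finitely many types of each index. For each type we make a choice once and for all, independently of $M$.

Embed the 0-handles, preserving orientation. Choose a framing of $M^*$ that agrees on them with the framing pulled back from $S^3$.

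Over a 1-handle there are two homotopy classes of framings relative to the ends. By immersion theory [HP], both are induced by immersions. Fix one immersion for each class, and use the one that matches the framing of $M^*$.

The framing then extends over each 2-handle, so the immersion does too [HP]. Choose the extension according to type. Finally, replace each 3-handle by a manifold $B$ from Lemma 4.2, again chosen according to type.

We obtain a closed connected manifold $M^{**}$ and a map $f:M^{**}\to S^3$, branched along a link. Each of the $O(\operatorname{vol}M)$ pieces is mapped with bounded multiplicity, so $\deg f=O(\operatorname{vol}M)$.

By the Lickorish–Wallace theorem, each of the finitely many manifolds $B$ contains a link, disjoint from the branch link, on which surgery gives a ball. Together with Lemma 4.1, this shows that $M$ is a surgery on a link $L'\subset M^{**}$.

Each component of $L'$, and each branch curve, lies in a bounded number of pieces. So these curves, with the map $f$ on their neighborhoods, fall into finitely many types independent of $M$. Perturb $f$ near the branch curves, and then perturb the components of $L'$, in each case according to type. By general position we can make each curve embed in $S^3$, with different types having disjoint images.

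Let $L_0$ be the union of the images of all types. Then $f$ is a covering over $S^3-L_0$, and $f^{-1}(L_0)$ is a link containing $L'$. So $M$ is a Dehn filling of this cover. ∎

## 5. Asymptotic behavior of minimal entropies

It remains to prove the upper bound. As in [Mc, Hi, HK], we move in a fibered cone. We do so in a way that keeps track of the handlebodies.

### 5.1. A fixed example

Add to $L_0$ a split unknot, bounding a disk $\Delta$ disjoint from $L_0$. Call the resulting link $L$, and write it as a closed braid about an axis $A$. The exterior $Y_1$ of $L\cup A$ has a fibration $\theta$ with planar fiber $D$. We take its monodromy $b$ to be the identity near the outer boundary circle, so that points of that circle sweep out meridians of $A$. Let $\eta\in H^1(Y_1)$ be dual to $\Delta$.

Choose points $p,q$ on the outer circle. Let $S\subset D\times S^1$ be a relative Heegaard surface with boundary $\{p,q\}\times S^1$, having all the inner tori on one side. Thus $\pi_1S$ maps onto the fundamental group of each side.

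The Reidemeister–Singer theorem holds relative to the boundary. So, after stabilizing $S$, we can isotope $b\times\mathrm{id}$ to a homeomorphism $\Psi$ that preserves $S$ and its sides. We may assume that $S$ has at least two disjoint stabilizing handles.

The isotopy embeds $N=T(S)$ in $Y_1\times S^1$ as a hypersurface on which $\theta$ is a fibration. Its boundary is the product of two meridians of $A$ with $S^1$. Let $t$ be the coordinate of the last factor.

Take a generic vector field on $N$ tangent to the fibers and to their boundaries. Let $e\in H_1(Y_1\times S^1)$ be the class of its zero set. For every integral class $u$ whose ray is near that of $\theta$, the fiber $S_u$ of $N$ satisfies $\chi(S_u)=u(e)$.

**Lemma 5.1.** *We can choose $\Psi$ and the isotopy so that $\Psi|_S$ is pseudo-Anosov and $\eta(e)=2$.*

*Proof.* For large $k$, the fibers for $t+k\theta$ and $t+k\theta+\eta$ are connected and have two boundary circles each. So $\eta(e)$ is even.

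Compose $\Psi$ with the slide of a stabilizing handle along a loop $\gamma$. The handle replaces a disk of Euler characteristic $1$ by a surface of Euler characteristic $-1$, so $e$ changes by $\pm2[\gamma]$. The loop can be any multiple of the meridian of $\partial\Delta$. Hence we can arrange that $\eta(e)=2$.

Next consider the balls whose boundaries meet $S$ in a single curve. A full rotation of such a ball induces the Dehn twist about that curve and does not change $e$. We claim that these curves fill $S$.

Let $T_1$ and $T_2$ be the one-holed tori of the two stabilizing handles, with dual meridians $a_j,b_j$. Suppose that an essential curve $c$ misses all our curves. These include $\partial T_1$, $\partial T_2$ and all their band sums, and the band sums fill the complement of $T_1\cup T_2$. So we may assume that $c\subset T_1$.

Let $b_1'$ be a band sum of $b_1$ and $b_2$. A neighborhood $T_1'$ of $a_1\cup b_1'$ is again a stabilizing handle. If $c=\partial T_1$, then $c$ meets $b_1'$ essentially, so it is a nonperipheral curve of $T_1'$. This is impossible for a separating curve.

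If $c$ is nonseparating and meets $a_1$, then $c\subset T_1'$. Its homology class lies in
$$\langle a_1,b_1\rangle\cap\langle a_1,b_1+b_2\rangle=\langle a_1\rangle,$$
so it does not meet $a_1$ after all. By symmetry it does not meet $b_1$ either. This contradiction proves the claim.

The twists therefore generate a group containing two independent pseudo-Anosov elements [Iv]. This group contains a pseudo-Anosov $\tau$ whose repelling lamination is not the $\Psi$-image of its attracting lamination. Then $\tau^n\Psi$ is pseudo-Anosov for large $n$. ∎

Put $E_0=\operatorname{Ent}(\Psi|_S)$. It does not depend on $M$.

### 5.2. Proof of Theorem 0.1

The lower bound is Theorem 0.2 with $E=\operatorname{vol}(M)/30$.

For the upper bound, use Theorem 0.3 to write $M$ as a Dehn filling of a cover of the exterior of $L$ of degree $d=O(\operatorname{vol}M)$. Let $\tilde Y_1$ be the induced cover of $Y_1$, and let $\tilde N\subset\tilde Y_1\times S^1$ be the induced cover of $N$. The manifold $\tilde N$ is connected and hyperbolic, and its fundamental group maps onto that of each side.

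The disk $\Delta$ lifts. Let $\eta_1$ be dual to one lift. The preimage $\tilde e$ of $e$ satisfies $\eta_1(\tilde e)=\eta(e)=2$. Represent $\eta_1$ by a fixed map to the circle, and consider the maps
$$u=t+k\theta+j\eta_1,\qquad 0\le j<d|\chi(S)|/2 .$$
For large $k$ these are submersions on $\tilde N$ and on its boundary. So they fiber $\tilde N$ and both of its sides. They take the value $1$ on a circle of $\partial\tilde N$, so all these fibers are connected.

Each level set of $u$ in $\tilde Y_1\times S^1$ is a graph over $\tilde Y_1$. The fibers of $\tilde N$ thus project to a loop of embedded surfaces in $\tilde Y_1$. Their boundary is a fixed collection of meridians of the preimage of $A$.

Cap these meridians with disks, and perform the Dehn filling that gives $M$. We obtain a loop of closed surfaces in $M$, based at a surface $\Sigma$. Passing to the kernels of $u$ shows that $\pi_1\Sigma$ maps onto the fundamental group of each side of $\Sigma$. Since $M$ is irreducible, both sides are handlebodies. The loop extends to an ambient isotopy, so its monodromy lies in $\mathcal G_0(M;\Sigma)$.

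The monodromy of $S_u$ is pseudo-Anosov. By (U4), for large $k$ it stays pseudo-Anosov after capping, with the same entropy. As $k\to\infty$, the ray of $u$ tends to that of $\theta$. So $\operatorname{Ent}(u)\to dE_0$.

Finally,
$$\chi(S_u)=t(\tilde e)+kd\,\chi(S)+2j,$$
and the number of boundary circles does not depend on $k$ or $j$. So every sufficiently large genus $g$ occurs. For all large $g$ we conclude that
$$(2g-2)\,\ell_g(M)\le2dE_0=O(\operatorname{vol}M). \qquad ∎$$

*Proof of Corollary 0.4.* Each element of $\mathcal G(M;\Sigma)$ has a power of exponent at most $s(M)$ in $\mathcal G_0(M;\Sigma)$. A pseudo-Anosov Goeritz element of a $(g+1)$-bridge decomposition lifts, with the same entropy, to the Goeritz group of a genus-$g$ splitting of the double branched cover [HIKK]. Now apply the lower bound of Theorem 0.1. ∎

*Proof of Corollary 0.5.* Every fibered link exterior in $M$ has normalized entropy at least $\operatorname{vol}(M)/3\pi$, by Theorem 1.2. Conversely, $\tilde Y_1$ is a link exterior in $M$, and it has a fibration with normalized entropy $d|\chi(D)|h(b)=O(\operatorname{vol}M)$. ∎

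The upper bound was obtained for particular splittings, which leaves the following open.

**Question 5.2.** Does $(2g-2)\ell_g(M)$ converge as $g\to\infty$? For Haken $M$, does the upper bound of Theorem 0.1 hold for the stabilizations of every given splitting?
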